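# Adaptive importance sampling: the exact moment condition for the oracle property and the minimax cost of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delyon and Portier proved that adaptive importance sampling (AIS) attains the variance of an oracle proposal. They assume a compact parametric family, a continuous loss with a unique minimiser, and a $(2+\eta)$-th moment bound on the weights that is uniform over the family. With a new update rule, we prove the oracle property for an arbitrary family and any allocation policy. The only assumption is one superquadratic moment under one density. We show that this condition is exact: no policy is asymptotically optimal for all square-integrable integrands. We also determine, up to absolute constants, the minimax excess variance after $n$ samples. For families of metric dimension $D$, it is $(D\log(en/D)/n)^{\eta/(2+\eta)}$ under the uniform moment bound. The exponent becomes $\eta/(4+3\eta)$ if the bound holds under a single density.

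## 1. Setting and previous results

Let $\mathcal X$ be a Borel subset of a Euclidean space, with Lebesgue measure. Let $\varphi$ be an integrable, possibly vector-valued function on $\mathcal X$, and let $I=\int\varphi$.

At time $t$, a *policy* chooses a density $g_t$ as a measurable function of a random seed and the past evaluations $(x_j,\varphi(x_j))_{j<t}$. It then draws $x_t\sim g_t$. The AIS estimator is
$$I_n=I_n(\varphi)=\frac1n\sum_{t\le n}W_t,\qquad W_t=\frac{\varphi(x_t)}{g_t(x_t)}.$$
An *allocation policy* is a deterministic partition of time into consecutive finite stages, within which $g_t$ may not change.

With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, put
$$L(q)=\int\frac{|\varphi|^2}{q},\qquad V(q)=L(q)-|I|^2,\qquad v_n=\frac1n\sum_{t\le n}\mathbb E\,V(g_t).$$
The functional $L$ is convex. Suppose the usual support condition holds: almost surely, each $g_t$ is positive a.e. on $\{\varphi\ne0\}$. Then the $W_t-I$ are martingale differences and
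$$v_n=n\,\mathbb E|I_n-I|^2 .$$
If the support condition fails by time $n$, then $v_n=\infty$.

**The theorem we improve.** Delyon and Portier [1, Theorem 3] consider a family $(q_\theta)_{\theta\in\Theta}$ updated by empirical risk minimisation. They assume that $\Theta$ is compact, that the loss is continuous with a suitably integrable envelope, that the risk has a unique minimiser $\theta_*$, and that
$$\sup_{\theta\in\Theta}\int|\varphi|^{2+\eta}/q_\theta^{1+\eta}<\infty\quad\text{for some }\eta>0. \tag{1}$$
For any allocation policy, $\sqrt n(I_n-I)$ is then asymptotically normal, with the covariance of importance sampling from $q_{\theta_*}$. They give no rate.

**Other asymptotic results.** Lapeyre and Lelong [2] localise the moment conditions, for a convergent parameter sequence. Nonparametric results require regularity of the target $f$:

- Zhang [3] and Neddermeyer [4] assume smoothness.
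- Delyon and Portier [5] assume two bounded derivatives and a strong domination of $f$ by an initial density $q_0$.
- Bianchi, Delyon, Portier and Priser [6] assume that $f$ is bounded and continuous with $f\le Cq_0$, and treat compactly supported test functions.

The limit variance in [5, 6] is that of direct sampling from $f$.

**Rates.**

- For compact convex exponential families with finite fourth moments, Ryu and Boyd [7] prove $v_n\le\min V+O(n^{-1/2})$; see also [8].
- Akyildiz [9] treats non-convex families under Lipschitz and dissipativity assumptions. His bound has a residual term that does not vanish at fixed temperature.
- For finite mixtures and bounded, possibly adversarial integrands, Borsos, Curi, Levy and Krause [10] obtain an average excess variance $\tilde O(n^{-1/5})$.
- For the related problem of sampling from $K$ strata with light-tailed noise, Carpentier and Munos [11] identify the minimax rate $(K/n)^{1/3}$, in our normalisation, up to logarithms.

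## 2. New results

### 2.1 The oracle property

Let $\Phi:[0,\infty)\to[0,\infty)$ be measurable and let $q_0$ be a density. Write $\varphi\in\mathcal L_\Phi(q_0)$ if $\varphi$ vanishes where $q_0$ does and
$$\int\Phi(|\varphi|/q_0)\,q_0<\infty .$$

**Theorem 1.** Let $\mathcal Q$ be any set of densities, let $\mathcal C$ be its closed convex hull in $L^1$, and let $q_0\in\mathcal C$. Suppose that $\Phi(x)/x^2\to\infty$ as $x\to\infty$. Fix any allocation policy.

**(a)** There is a policy with values in $\mathcal C$ such that, for every $\varphi\in\mathcal L_\Phi(q_0)$,
$$n\,\mathbb E|I_n-I|^2\to V_*:=\inf_{q\in\mathcal C}V(q),\qquad \sqrt n\,(I_n-I)\Rightarrow\mathcal N(0,\Sigma_*),$$
where $\operatorname{tr}\Sigma_*=V_*$. If the infimum is attained at $q_*$, then $\Sigma_*=\int\varphi\varphi^\top/q_*-II^\top$.

**(b)** There is also a policy with values in $\mathcal C$ for self-normalised estimation. Let $f\ge0$ and $h$ satisfy $f,hf\in\mathcal L_\Phi(q_0)$ and $Z=\int f>0$. Put $\mu=\int hf/Z$ and $\hat\mu_n=I_n(hf)/I_n(f)$. Then $\sqrt n(\hat\mu_n-\mu)$ converges to a centred normal law whose covariance has trace
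$$Z^{-2}\inf_{q\in\mathcal C}\int|h-\mu|^2f^2/q .$$

Compactness, continuity, identifiability and the envelope condition are all removed. The supremum in (1) is replaced by a single density. Moreover $V_*\le\inf_{\mathcal Q}V$, so the limit variance is at most that in [1]. The choice $\Phi(x)=x^2\log(e+x)$ covers all $\eta>0$ with one policy. Here are two special cases.

- **All densities.** One policy attains the absolute optimum $(\int|\varphi|)^2-|I|^2$ for every $\varphi\in\mathcal L_\Phi(q_0)$, with no regularity. Part (b) attains $(\int|h-\mu|f/Z)^2$. This is at most the variance of direct sampling from $f/Z$, and usually strictly smaller.
- **All Gaussian densities.** Take $q_0=\sum_{j\ge1}2^{-j}\mathcal N(0,j\,\mathrm{Id})$. Every Gaussian density is bounded by a multiple of $q_0$. So it suffices that the integral in (1) be finite for *one unknown* $\theta$ and one unknown $\eta>0$. The same holds for a Student location-scale family, with $q_0$ any member.

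The growth condition on $\Phi$ cannot be weakened. For the family of all densities, $V_*=0$ whenever $\varphi\ge0$.

**Theorem 2.** Let $\mathcal X=(0,1]$ and suppose that $\liminf_{x\to\infty}\Phi(x)/x^2<\infty$. Consider any policy such that $v_n\to0$ for every nonnegative step function. Then there is $\varphi\ge0$ with $\int\varphi^2\le1$ and $\int\Phi(\varphi)<\infty$ for which
$$\limsup_n v_n=\infty .$$

Thus, for $q_0$ uniform, a policy whose mean squared error is asymptotically optimal on all of $\mathcal L_\Phi(q_0)$ exists **if and only if** $\Phi(x)/x^2\to\infty$. Every such policy is, on some square-integrable function, unboundedly worse than crude Monte Carlo.

### 2.2 The cost of adaptation

Let $p=2+\eta\in(2,\infty]$ and $\alpha=1-2/p$. Let $M_p(q)$ be the norm of $\varphi/q$ in $L^p(q)$, set to $\infty$ if $q$ fails the support condition. We consider two hypotheses, each with its own exponent $\gamma$.

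| Hypothesis | $\gamma$ | $\gamma$ at $p=\infty$ |
|---|---|---|
| **(U)** $\sup_{q\in\mathcal Q}M_p(q)\le M$, as in (1) | $\alpha=\dfrac{\eta}{2+\eta}$ | $1$ |
| **(S)** $M_p(q_0)\le M$ for one known density $q_0$ | $\dfrac{\alpha}{2+\alpha}=\dfrac{\eta}{4+3\eta}$ | $1/3$ |

Let $\mathrm{TV}(q,q')=\frac12\int|q-q'|$. Let $H(\varepsilon)$ be the logarithm of the least number of closed TV-balls of radius $\varepsilon$, centred in $\mathcal Q$, that cover $\mathcal Q$.

**Theorem 3.** Let $1/n\le\delta\le1$ satisfy $H(\delta)\le n\delta$. Under either hypothesis there is a policy, updated after each sample, such that every $\varphi$ satisfying that hypothesis has
$$n\,\mathbb E|I_n-I|^2\le\inf_{q\in\mathcal Q}V(q)+4M^2\delta^{\gamma}.$$
The policy does not use $M$. Under (U) it does not use $p$ either, and $4$ can be replaced by $3$.

Define the minimax cost of adaptation by
$$\mathcal E_n(\mathcal Q)=\inf_{\text{policies}}\ \sup_\varphi\Big(v_n-\inf_{\mathcal Q}V\Big).$$
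The supremum is over real $\varphi$ that satisfy the chosen hypothesis and have $\inf_{\mathcal Q}V<\infty$. Policies may know $\mathcal Q,q_0,n,p,M$, and may use densities outside $\mathcal Q$.

**Theorem 4.** Take $\mathcal X=(0,2]$ and either hypothesis. Under (S), the suprema below also range over $q_0$. The symbol $\asymp$ hides absolute constants.

**(a)** For $2\le N\le2^n$,
$$\sup_{|\mathcal Q|\le N}\mathcal E_n(\mathcal Q)\asymp M^2\Big(\frac{\log N}{n}\Big)^{\gamma}.$$

**(b)** Let $1\le D\le n$. Over the families with $H(\varepsilon)\le D\log(e/\varepsilon)$ for all $\varepsilon\in(0,1]$,
$$\sup_{\mathcal Q}\mathcal E_n(\mathcal Q)\asymp M^2\Big(\frac{D\log(en/D)}{n}\Big)^{\gamma}.$$

**(c)** Let $\beta>0$ and $n\ge n_0(\beta)$. Over the families with $H(\varepsilon)\le\varepsilon^{-\beta}$, and with an absolute constant $c>0$,
$$cM^2(n\log 2n)^{-\gamma/(1+\beta)}\le\sup_{\mathcal Q}\mathcal E_n(\mathcal Q)\le4M^2n^{-\gamma/(1+\beta)}.$$

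Part (b) covers, for a suitable $D$, every family that is Hölder continuous in total variation on a bounded finite-dimensional parameter set. No convexity is needed. Under (U), the rate improves on the $n^{-1/2}$ of [7] for every $p>4$. At $p=4$ it has an extra factor $\sqrt{\log n}$, which (b) shows to be unavoidable for general families.

Mixtures of $K$ densities have $D=K$. For a fixed integrand with $\varphi/q_0$ bounded, the rate is therefore $(K\log(en/K)/n)^{1/3}$, compared with the $\tilde O(n^{-1/5})$ given by [10].

**Scope.** The upper bounds concern the update rule of Section 3, not the one in [1]. We count evaluations of $\varphi$, and the arithmetic cost may be large. The lower bounds concern the variance of the AIS estimator $I_n$, under arbitrary policies.

## 3. The update rule

The rule maintains weights $u_{t,i}$ on a finite or countable dictionary of deterministic densities $\nu_{t,i}$. Its inputs are a prior $(\pi_i)$ with all $\pi_i>0$ and a real number $k\ge1$.

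For later use, we allow a predictable integrand $\varphi_t$ and any predictable sampling density $g_t$. We assume that $g_t$ and all $\nu_{t,i}$ are positive a.e. on $\{\varphi_t\neq0\}$. The basic case is $\varphi_t=\varphi$ and $g_t=q_t$, with $q_t$ as below.

Start from $u_{1,i}=\pi_i$ and $B_0=0$. At time $t$, form the mixture $q_t=\sum_iu_{t,i}\nu_{t,i}$, draw $x_t\sim g_t$, and set
$$a_t=\frac{|\varphi_t(x_t)|^2}{g_t(x_t)q_t(x_t)},\qquad \rho_{t,i}=\frac{\nu_{t,i}(x_t)}{q_t(x_t)},$$
$$c_t=\min(a_t,B_{t-1}),\qquad B_t=B_{t-1}+\frac{a_t-c_t}{k}.$$
If $a_t=0$, leave the weights unchanged and put $\rho_{t,i}=1$. Otherwise $B_t>0$, and we define
$$B_tu_{t+1,i}=(B_{t-1}-c_t)\,u_{t,i}+c_t\,u_{t,i}\rho_{t,i}+(B_t-B_{t-1})\,\pi_i. \tag{2}$$
The new weights are a convex combination of the old weights, their Bayes update, and the prior. So they sum to one and are almost surely positive.

The rule draws on several known ideas. A damped Bayes step is Newton's predictive recursion [12]. It was analysed for logarithmic loss as Soft-Bayes [13], including the return to the prior. Squared weights drive the batch update of [14], and clipping at a running maximum comes from [15].

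**Lemma 5.** For every $i$ and $n$,
$$\sum_{t\le n}\mathbb E\!\int\frac{|\varphi_t|^2}{q_t}\le\sum_{t\le n}\mathbb E\!\int\frac{|\varphi_t|^2}{\nu_{t,i}}+\Big(k+\log\frac1{\pi_i}\Big)\mathbb EB_n. \tag{3}$$
Moreover, for $2\le p<\infty$,
$$B_n\le\max_{t\le n}a_t,\qquad B_n^{p/2}\le\frac1k\sum_{t\le n}a_t^{p/2}. \tag{4}$$

*Proof.* By (2) and the concavity of the logarithm,
$$B_t\log u_{t+1,i}\ge B_{t-1}\log u_{t,i}+c_t\log\rho_{t,i}+(B_t-B_{t-1})\log\pi_i .$$
This also holds when $a_t=0$. Summing over $t$ and using $u_{n+1,i}\le1$ gives
$$\sum_{t\le n}c_t\log\rho_{t,i}\le B_n\log(1/\pi_i).$$
Now use $\log\rho\ge1-1/\rho$, $c_t\le a_t$ and $\sum_{t\le n}(a_t-c_t)=kB_n$. We obtain
$$\sum_{t\le n}a_t\le\sum_{t\le n}\frac{a_t}{\rho_{t,i}}+\Big(k+\log\frac1{\pi_i}\Big)B_n .$$
Given the past, $a_t$ has mean $\int|\varphi_t|^2/q_t$ and $a_t/\rho_{t,i}$ has mean $\int|\varphi_t|^2/\nu_{t,i}$. All terms are nonnegative, so taking expectations proves (3).

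For (4), write
$$B_t=(1-1/k)B_{t-1}+\max(a_t,B_{t-1})/k.$$
The first bound follows by induction. By convexity, $B_t^{p/2}\le B_{t-1}^{p/2}+a_t^{p/2}/k$, which gives the second. ∎

In the basic case, with a fixed dictionary and $k=1$, the lemma gives
$$v_n\le V(\nu_i)+\Big(1+\log\frac1{\pi_i}\Big)\frac{\mathbb E\max_{t\le n}|W_t|^2}{n}.$$
So the cost of adaptation is controlled by the quantity that also governs Lindeberg's condition.

## 4. Proof of Theorem 1

### Part (a)

Note that $\varphi\in\mathcal L_\Phi(q_0)$ implies $L(q_0)<\infty$. Put $L_*=\inf_{\mathcal C}L$.

**Step 1: a dictionary independent of $\varphi$.** Since $L^1$ is separable, $\mathcal C$ has a countable dense subset $\mathcal D$. Let $(\nu_i)_{i\ge1}$ list the densities $(1-1/l)q+q_0/l$, for $q\in\mathcal D$ and integers $l\ge2$. We claim that
$$\inf_iL(\nu_i)=L_*\quad\text{whenever }L(q_0)<\infty. \tag{5}$$
Given $q\in\mathcal C$, choose $q^{(j)}\in\mathcal D$ converging to $q$ in $L^1$ and a.e. Dominated convergence, with bound $l|\varphi|^2/q_0$, gives
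$$L\big((1-\tfrac1l)q^{(j)}+\tfrac1lq_0\big)\to L\big((1-\tfrac1l)q+\tfrac1lq_0\big)\le\frac{L(q)}{1-1/l}.$$
Letting $l\to\infty$ proves (5).

**Step 2: the policy.** The function $\omega(y)=\sup_{x\ge y}x^2/\Phi(x)$ decreases to $0$. Hence so does
$$\lambda_t=\min\Big\{1,\ \max\big(t^{-1/8},\,\omega(t^{1/8})^{1/2}\big)\Big\}.$$
Run the rule of Section 3 with $\varphi_t=\varphi$, $k=1$, $\pi_i=1/(i(i+1))$, and the defensive mixtures [16]
$$\nu_{t,i}=(1-\lambda_t)\nu_i+\lambda_tq_0\quad(i\le t),\qquad \nu_{t,i}=q_0\quad(i>t).$$
The weights with $i>t$ remain proportional to $\pi_i$, so only $t+1$ numbers need be stored at time $t$.

Let $\tau(t)\le t$ be the first time of the stage containing $t$. Stages are finite, so $\tau(t)\to\infty$. Sample from
$$g_t=\frac1{\tau(t)}\sum_{j=1}^{\tau(t)}q_j .$$
This density is known at the start of the stage and is constant during it. Both $q_t$ and $g_t$ belong to $\mathcal C$ and are at least $\lambda_tq_0$.

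**Step 3: tails.** Put $w=|\varphi|/q_0$. For large $n$,
$$\int w^2\mathbf 1\{w\ge n^{1/8}\}q_0\le\omega(n^{1/8})\int\Phi(w)q_0=O(\lambda_n^2). \tag{6}$$
From now on we use only $L(q_0)<\infty$ and the weaker bound
$$\int w^2\mathbf 1\{w>n^{1/4}\}q_0=O(\lambda_n^2). \tag{7}$$

For $t\le n$, let $q$ be either $q_t$ or $g_t$, and let $A=|\varphi(x_t)|^2/(g_t(x_t)q(x_t))$. Thus $A$ is $a_t$ or $|W_t|^2$. Since $A\le w(x_t)^2/\lambda_n^2\le n^{1/4}w(x_t)^2$,
$$\mathbb E\big[A\,\mathbf 1\{A>n^{3/4}\}\big]\le\frac1{\lambda_n}\int w^2\mathbf 1\{w>n^{1/4}\}q_0=O(\lambda_n), \tag{8}$$
uniformly in $t\le n$. In particular,
$$\mathbb EB_n\le\mathbb E\max_{t\le n}a_t\le n^{3/4}+O(n\lambda_n)=o(n).$$

**Step 4: the variance.** Let $\ell_n=\frac1n\sum_{t\le n}\mathbb EL(q_t)$, so that $\ell_n\ge L_*$. For $t\ge i$, convexity gives $L(\nu_{t,i})\le L(\nu_i)+\lambda_tL(q_0)$. By (3) and Step 3, $\limsup\ell_n\le L(\nu_i)$ for every $i$. By (5), $\ell_n\to L_*$.

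Using convexity again,
$$L_*\le\mathbb EL(g_t)\le\ell_{\tau(t)}\to L_*. \tag{9}$$
Cesàro's lemma gives $v_n\to V_*$.

**Step 5: the limit law.** For $a,b>0$,
$$\big(a^{-1/2}-b^{-1/2}\big)^2\le\frac{(a-b)^2}{ab(a+b)}=\frac1a+\frac1b-\frac4{a+b}.$$
Hence, for $q,q'\in\mathcal C$ with finite $L$,
$$\Big\|\frac{\varphi}{\sqrt q}-\frac{\varphi}{\sqrt{q'}}\Big\|_2^2\le L(q)+L(q')-2L\Big(\frac{q+q'}2\Big)\le L(q)+L(q')-2L_* .$$
Along a minimising sequence, $\varphi/\sqrt q$ is therefore Cauchy in $L^2$. Its limit $\xi$ satisfies $\|\xi\|_2^2=L_*$ and
$$\|\varphi/\sqrt q-\xi\|_2^2\le L(q)-L_*$$
for every $q\in\mathcal C$ with $L(q)<\infty$. In particular, $\xi=\varphi/\sqrt{q_*}$ if $q_*$ is a minimiser.

By (9), $\mathbb E\|\varphi/\sqrt{g_t}-\xi\|_2^2\to0$. So the conditional covariance of $W_t$, namely $\int\varphi\varphi^\top/g_t-II^\top$, converges in $L^1(\mathbb P)$ to
$$\Sigma_*=\int\xi\xi^\top-II^\top .$$

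Fix $\varepsilon>0$. For large $n$, the event $|W_t-I|>\varepsilon\sqrt n$ implies $|W_t|^2>n^{3/4}$ and $|W_t-I|\le2|W_t|$. By (8),
$$\frac1n\sum_{t\le n}\mathbb E\big[|W_t-I|^2\mathbf 1\{|W_t-I|>\varepsilon\sqrt n\}\big]=O(\lambda_n)\to0 .$$
The martingale central limit theorem [17, Corollary 3.1] gives asymptotic normality from this Lindeberg condition and the convergence in probability of the averaged conditional variances to a constant. Applying it to each linear projection proves (a).

### Part (b)

Let $\psi=(h-\mu)f$, so that $\int\psi=0$. Put $w_1=|h|f/q_0$ and $w_2=f/q_0$. Both satisfy (6), and
$$|\psi|/q_0\le(1+|\mu|)\max(w_1,w_2).$$
Hence $\int|\psi|^2/q_0<\infty$ and $\psi$ satisfies (7).

Let $m_t$ be the projection of $\hat\mu_{t-1}$ on the centred ball of radius $\log t$, with $m_t=0$ if $\hat\mu_{t-1}$ is undefined. Use the policy of Step 2 with $\varphi_t=(h-m_t)f$.

Since $g_j\ge t^{-1/8}q_0$ for $j\le t$,
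$$\mathbb E|I_t(\psi)|^2+\mathbb E|I_t(f)-Z|^2=O(t^{-7/8}). \tag{10}$$
Suppose $\log t\ge|\mu|$. On the event $I_{t-1}(f)\ge Z/2$, we have $|m_t-\mu|\le2|I_{t-1}(\psi)|/Z$. The complement has probability $O(t^{-7/8})$, and there $|m_t-\mu|\le2\log t$. So $\mathbb E|m_t-\mu|^2=O(t^{-7/8}\log^2t)$.

It follows that, for every predictable density $q\ge\lambda_tq_0$,
$$\mathbb E\int\frac{|\varphi_t-\psi|^2}{q}\le\varepsilon_t:=\frac{\mathbb E|m_t-\mu|^2}{\lambda_t}\int\frac{f^2}{q_0}\to0. \tag{11}$$
By (11), and by (8) applied to $\psi$,
$$\mathbb EB_n\le2\,\mathbb E\max_{t\le n}\frac{|\psi(x_t)|^2}{g_t(x_t)q_t(x_t)}+2\sum_{t\le n}\varepsilon_t=o(n).$$

Divide (3) by $n$. By Minkowski's inequality and (11), replacing $\varphi_t$ by $\psi$ changes the square root of each of the two averages by at most $(\frac1n\sum_{t\le n}\varepsilon_t)^{1/2}$, which tends to $0$. So $\ell_n\to L_*$ for the integrand $\psi$, and the rest of Steps 4 and 5 applies to $\psi$ unchanged.

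Finally, $\sqrt n(\hat\mu_n-\mu)=\sqrt n\,I_n(\psi)/I_n(f)$, and $I_n(f)\to Z$ in probability by (10). Slutsky's lemma concludes the proof. ∎

## 5. Proof of Theorem 2

An optimal policy must almost stop visiting regions where the integrand vanishes. We hide a sequence of spikes in such regions.

Write $\mathbb E_\varphi$ for the expectation when the policy runs on $\varphi$. Write $q(J)=\int_Jq$, and let $|J|$ denote length. Put
$$\Lambda_n(\varphi)=\frac1n\sum_{t\le n}\mathbb E_\varphi\int\frac{\varphi^2}{g_t}=v_n+I^2 .$$
Fix $K<\infty$ and an unbounded set $Y\subset[1,\infty)$ on which $\Phi(y)\le Ky^2$.

**Claim A.** Let $\varphi\ge0$ be a step function with $I>0$ that vanishes on an interval $J$ of positive length. Let $R>0$. Then there are $n\ge R$, $y\in Y$ and an interval $J'\subset J$ such that
$$y^2|J'|\le|J|\qquad\text{and}\qquad\Lambda_n(\varphi+y\mathbf 1_{J'})>R.$$

*Proof.* By Cauchy–Schwarz, $L(q)\ge I^2/(1-q(J))$, so $V(q)\ge I^2q(J)$. Since $v_n\to0$,
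$$b_n:=\frac1n\sum_{t\le n}\mathbb E_\varphi\,g_t(J)\to0 .$$

Take $y\in Y$ and $n=\lceil y^2\rceil$. Split $J$ into $n$ equal intervals $J_1,\dots,J_n$. Let $C_t$ be the union of those not visited before time $t$. The expected number of visits to $J$ up to time $n$ is $nb_n$, so
$$\mathbb E_\varphi|C_t|\ge|J|(1-b_n)\qquad(t\le n).$$

The runs on $\varphi$ and on $\varphi+y\mathbf 1_{J_l}$ can be coupled to coincide until $J_l$ is visited. Therefore
$$\frac1n\sum_{l\le n}\Lambda_n(\varphi+y\mathbf 1_{J_l})\ge\frac{y^2}{n}\cdot\frac1n\sum_{t\le n}\mathbb E_\varphi\int_{C_t}\frac1{g_t}\ge\frac{|J|^2(1-b_n)^2}{2b_n}.$$
The last step uses $y^2/n\ge1/2$ and Cauchy–Schwarz, jointly in $t$, the randomness and $x$. The right side tends to infinity as $y\to\infty$ in $Y$. For large $y$, some $J_l$ therefore has the required properties. ∎

**Claim B.** Suppose $\varphi\ge0$ and $\Lambda_n(\varphi)>R$. Then there is $\varepsilon>0$ such that $\Lambda_n(\varphi')>R$ for every $\varphi'\ge\varphi$ that equals $\varphi$ outside $(0,\varepsilon]$.

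*Proof.* By the same coupling,
$$\Lambda_n(\varphi')\ge\frac1n\sum_{t\le n}\mathbb E_\varphi\Big[\mathbf 1\{x_j>\varepsilon\text{ for all }j<t\}\int\frac{\varphi^2}{g_t}\Big].$$
As $\varepsilon\downarrow0$, the right side increases to $\Lambda_n(\varphi)$. ∎

Start with $\varphi_0=\mathbf 1_{(1/2,1]}$ and $\varepsilon_0=1/2$. Suppose the step function $\varphi_{j-1}$ vanishes on $(0,\varepsilon_{j-1}]$. Apply Claim A with $J=(\varepsilon_{j-1}/2,\varepsilon_{j-1}]$ and $R=j$. This gives a step function $\varphi_j$ and a time $n_j\ge j$ with $\Lambda_{n_j}(\varphi_j)>j$. Then choose $\varepsilon_j\le\varepsilon_{j-1}/2$ by Claim B.

Let $\varphi=\lim_j\varphi_j$. The intervals $J$ are disjoint subsets of $(0,1/2]$, so
$$\int\varphi^2\le1,\qquad\int\Phi(\varphi)\le\Phi(0)+\Phi(1)+K.$$
Also $\varphi\ge\varphi_j$, with equality outside $(0,\varepsilon_j]$. Hence $v_{n_j}=\Lambda_{n_j}(\varphi)-I^2>j-1$ for every $j$. ∎

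## 6. Proof of Theorem 3

We aggregate over a net, as Yang and Barron [18] do for density estimation. The next lemma shows that a net in total variation is enough.

**Lemma 6.** If $M_p(\nu)\le M$, then every density $q$ satisfies
$$L(\nu)\le L(q)+M^2\,\mathrm{TV}(q,\nu)^\alpha.$$

*Proof.* Let $\zeta=1-\nu/q$ on $\{q>\nu\}$, and $\zeta=0$ elsewhere. Then $0\le\zeta\le1$ and $\int\zeta\nu\le\int\zeta q=\mathrm{TV}(q,\nu)$. By Hölder's inequality under $\nu$,
$$L(\nu)-L(q)\le\int\frac{|\varphi|^2}{\nu^2}\,\zeta\,\nu\le M^2\Big(\int\zeta^{1/\alpha}\nu\Big)^{\alpha}\le M^2\,\mathrm{TV}(q,\nu)^\alpha .\qquad∎$$

**Under (U).** Take as dictionary a $\delta$-net in $\mathcal Q$ with at most $e^{n\delta}$ members. Use the uniform prior, $k=n\delta\ge1$, $\varphi_t=\varphi$ and $g_t=q_t$.

The set $\{q:M_p(q)\le M\}$ is convex, so $M_p(q_t)\le M$. For $p<\infty$, this gives $\mathbb Ea_t^{p/2}\le M^p$. By (4) and Jensen's inequality,
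$$\mathbb EB_n\le M^2(n/k)^{2/p}=M^2\delta^{-2/p}.$$
For $p=\infty$, the same bound follows from $B_n\le\max_ta_t\le M^2$.

By (3), every net point $\nu$ satisfies
$$v_n\le V(\nu)+2\delta\cdot M^2\delta^{-2/p}=V(\nu)+2M^2\delta^\alpha .$$
Lemma 6 then gives $v_n\le\inf_{\mathcal Q}V+3M^2\delta^\alpha$.

**Under (S).** For $0<\lambda\le1$, consider
$$\mathcal Q_\lambda=\{(1-\lambda)q+\lambda q_0:q\in\mathcal Q\}.$$
Its entropy is at most that of $\mathcal Q$. It satisfies (U) with $M^2$ replaced by $M^2\lambda^{-2+2/p}=M^2\lambda^{-1-\alpha}$. By convexity, $\inf_{\mathcal Q_\lambda}V\le\inf_{\mathcal Q}V+\lambda M^2$. The first case, applied to $\mathcal Q_\lambda$, gives
$$v_n\le\inf_{\mathcal Q}V+\lambda M^2+3M^2\lambda^{-1-\alpha}\delta^\alpha .$$
Take $\lambda=\delta^{\alpha/(2+\alpha)}$. ∎

## 7. Proof of Theorem 4

The upper bounds in (a), (b) and (c) follow from Theorem 3 with, respectively,
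$$\delta=\frac{\log_2N}{n},\qquad \delta=\frac{D\log(en/D)}{n},\qquad\delta=n^{-1/(1+\beta)} .$$
All the lower bounds come from one construction, using the classical device of averaging over randomly placed bumps.

### The construction

Fix an integer $1\le d\le n$ and put
$$\kappa=n/d,\qquad s=\kappa^{-\gamma}/80,\qquad m=2\lceil\kappa^{1-\gamma}/2\rceil .$$
Then $m$ is even and $\kappa^{1-\gamma}\le m\le2\kappa^{1-\gamma}$.

Split $(0,1]$ into $d$ equal blocks, and split each block into $m$ equal cells. A *configuration* $S$ is a union of one marked cell from each block, so $|S|=1/m$. Define
$$\varphi_S=\mathbf 1_{(1,2]}+s\sqrt m\,\mathbf 1_S .$$
For a probability density $r$ on $(0,1]$ with $1/2\le r\le2$, define
$$q_r=\frac{\mathbf 1_{(1,2]}+s\,r\,\mathbf 1_{(0,1]}}{1+s}.$$

We use two families of such densities.

- In $\mathcal Q_1$, the function $r$ equals $3/2$ on either the left or the right half of each block, and $1/2$ on the other half. This family has $2^d$ members and TV-diameter at most $s$.
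- In $\mathcal Q_2$, $r=1-1/m+\mathbf 1_{S'}$ for a configuration $S'$. This family has $m^d$ members and TV-diameter at most $s/m\le d/n$.

For every $S$, each family has a member with $r\ge3/2$ on $S$. So, for the integrand $\varphi_S$ and $j=1,2$,
$$\inf_{\mathcal Q_j}L\le(1+s)\big(1+\tfrac23s\big)\le1+1.7s. \tag{12}$$

### The moment hypotheses

Under (U), $\gamma=\alpha$. The weight $\varphi_S/q_r$ equals $1+s$ on $(1,2]$. On $S$ it is at most $2(1+s)\sqrt m$, and $q_r(S)\le2s/m$. Since $1/2-1/p=\alpha/2$,
$$M_p(q_r)\le(1+s)\big(1+2m^{\alpha/2}(2s)^{1/p}\big)\le\tfrac{81}{80}(1+2\sqrt2)<4 .$$
Here we used $m^{\alpha/2}\le\sqrt2\,\kappa^{\alpha(1-\alpha)/2}$ and $(2s)^{1/p}\le\kappa^{-\alpha(1-\alpha)/2}$.

Under (S), take $q_0\equiv1/2$. Now $\gamma=\alpha/(2+\alpha)$ satisfies $(1-\gamma)\alpha/2=\gamma$, so
$$M_p(q_0)\le2+2s\,m^{\alpha/2}\le2+2\sqrt2/80<4 .$$

In both cases, every $\varphi_S$ satisfies the hypothesis with $M=4$.

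### A bound for every policy

Draw $S$ uniformly, independently of the policy's seed. The policy sees $S$ only through the observed values. So, given the history, $S$ is uniform on the configurations consistent with those values. This remains true after conditioning also on the next query point.

Call a cell *live* if it has not been visited and the marked cell of its block has not been found. In a block with $u\ge1$ live cells, each is marked with conditional probability $1/u\ge1/m$. Let $C_t$ be the union of the live cells just before query $t$. Put
$$b_t=g_t((0,1]),\qquad b=\frac1n\sum_{t\le n}\mathbb Eb_t .$$

Consider a query in a live cell of a block with $u$ live cells. It removes all $u$ with probability $1/u$, and one otherwise. So it removes at most two in expectation. Other queries remove none. Each cell has length $1/(dm)$, so
$$\mathbb E|C_t|\ge1-\frac{2nb}{dm}\qquad(t\le n). \tag{13}$$

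By Cauchy–Schwarz, $\int_{(1,2]}1/g_t\ge1/(1-b_t)\ge1+b_t$. Therefore
$$\mathbb E\Big[\int\frac{\varphi_S^2}{g_t}\ \Big|\ \text{history}\Big]\ge1+b_t+s^2\int_{C_t}\frac1{g_t}\ge1+\max\big(b_t,\,2s|C_t|\big). \tag{14}$$
The last step uses $b_t\ge\int_{C_t}g_t$ and $g_t+s^2/g_t\ge2s$.

Take expectations in (14) and average over $t\le n$. If $b\ge2s$, the result is at least $1+2s$. If $b<2s$, then (13) gives
$$\mathbb E|C_t|\ge1-4\kappa s/m\ge0.95,$$
and the result is at least $1+1.9s$.

Comparing with (12), some configuration $S$ has $v_n-\inf_{\mathcal Q_j}V\ge s/5$. Multiplying the integrands by $M/4$, we conclude that, under either hypothesis,
$$\mathcal E_n(\mathcal Q_j)\ge\frac{M^2}{6400}\Big(\frac dn\Big)^{\gamma},\qquad j=1,2. \tag{15}$$

### The choice of $d$

**(a)** Use $\mathcal Q_1$ with $d=\lfloor\log_2N\rfloor\ge\frac12\log_2N$.

**(b)** Put $y=n/D$, $z=1+\frac\gamma2\log y$ and $d=\lfloor Dz\rfloor$. Then $1\le d\le n$. Use $\mathcal Q_1$.

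For $\varepsilon\ge s$, we have $H(\varepsilon)=0$. For $\varepsilon<s$, the inequality $\log z\le\frac\gamma2\log y$ gives
$$\log(e/\varepsilon)\ge1+\gamma\log(n/d)\ge1+\gamma\log y-\gamma\log z\ge z .$$
Hence $H(\varepsilon)\le d\le D\log(e/\varepsilon)$, as required. Finally,
$$d\ge Dz/2\ge\tfrac\gamma4D\log(en/D),$$
and $(\gamma/4)^\gamma\ge1/4$ for $0<\gamma\le1$. So (15) gives the claim.

**(c)** Put $d=\lfloor(n^\beta/\log2n)^{1/(1+\beta)}\rfloor$, which lies in $[1,n]$ for large $n$. Use $\mathcal Q_2$.

For $\varepsilon\ge d/n$, we have $H(\varepsilon)=0$. For $\varepsilon<d/n$,
$$H(\varepsilon)\le d\log m\le d\log2n\le(n/d)^\beta\le\varepsilon^{-\beta}.$$
Since $d/n\ge\frac12(n\log2n)^{-1/(1+\beta)}$, (15) gives the claim. ∎
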